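\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lg}{L}
\DeclareMathOperator{\Ug}{U}
\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\Fb}{\overline{F}}
\newtheorem{thma}{Theorem}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The least proportion of $p$-elements]{The least proportion of $p$-elements in a finite linear group, and large $p'$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
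In 2021, Tracey proposed a modular analogue of Jordan's theorem: a lower bound for the proportion of $p$-elements in a subgroup of $\GL_n(q)$, where $q$ is a power of $p$. We determine the least such proportion for every $n$ and every $q$, characterize the groups which attain it, and do the same for permutation groups. The main ingredient concerns arbitrary finite groups. We prove that a finite group has a $p'$-subgroup whose index is at most the number of $p$-elements in the group, provided that $J_1$ is not a composition factor when $p=2$, and that $\ON$ is not one when $p=3$. Neither proviso can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
By Jordan's theorem, there is a least number $J(n)$ such that every finite subgroup of $\GL_n(\mathbb C)$ has an abelian normal subgroup of index at most $J(n)$. Collins \cite{CollinsC} showed that $J(n)=(n+1)!$ for $n\ge71$. In characteristic $p$ no such number exists, and the structure theorems which take its place \cite{Collinsp,LP} must allow for unipotent groups and groups of Lie type. Both kinds of group have many $p$-elements, and this led Tracey \cite{Tracey} to bound the proportion of $p$-elements in an arbitrary subgroup of $\GL_n(q)$, where $q$ is a power of $p$.

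Put $c_2:=3^{1/2}$, $c_3:=20^{1/4}$ and $c_p:=(p-1)!^{1/(p-2)}$ for $p\ge5$, and let $h_p(x):=c_p^{x-1}$. The bound in \cite[Theorem 1]{Tracey} is $1/f(n,q)$, where $f(n,q)=\rho^{n/m}h_p(n/m)$ for certain $m$ and $\rho$ depending on $q$. The examples given there to show sharpness occur only when $n/m$ is a power of $3$, $5$ or $p-1$, respectively. In this paper we find the exact minimum in every dimension.

To state the answer, write $\nu(X)$ for the proportion of $p$-elements in a subset $X$ of a finite group. Set $g(n,q):=n_{p'}(q^n-1)$, set $u_p(b):=b!$ for $b<p$, and set $u_p(b):=1$ for $b\ge p$, with the following exceptions.
\[
\begin{array}{c|cccccc}
(n,q)&(2,5)&(2,7)&(2,11)&(2,19)&(4,3)&(4,7)\\ \hline
g(n,q)&96&144&600&1080&640&155520
\end{array}
\]
\[
\begin{array}{c|ccccccc}
(p,b)&(2,3)&(2,5)&(2,7)&(3,5)&(5,7)&(5,8)&(5,9)\\ \hline
u_p(b)&3&5&21&20&168&1344&1512
\end{array}
\]
Now define recursively
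\begin{equation}\label{eq:F}
F(n,q):=\max\bigl\{g(n,q),\ F(a,q)F(n-a,q),\ F(n/b,q)^bu_p(b)\bigr\},
\end{equation}
where $0<a<n$ and $b>1$ runs over the divisors of $n$.

\begin{thma}\label{thm:lin}
Let $q$ be a power of a prime $p$, and let $G\le\GL_n(q)$. Then $\nu(G)\ge1/F(n,q)$, with equality if and only if $G$ has a normal Sylow $p$-subgroup of index $F(n,q)$. For every $n$ and $q$, equality is attained by a $p'$-subgroup of $\GL_n(q)$.
\end{thma}

In particular, $F(n,q)$ is the largest order of a $p'$-subgroup of $\GL_n(q)$. Some small values are as follows.
\[
\begin{array}{c|rrrrr}
 &n=2&3&4&5&6\\ \hline
q=2&3&21&21&155&441\\
3&16&32&640&1280&10240\\
5&96&384&18432&73728&5308416\\
7&144&1296&155520&933120&33592320
\end{array}
\]
The next result allows a comparison with \cite{Tracey}.

\begin{cora}\label{cor:closed}
\begin{enumerate}[\upshape(i)]
\item We have $F(n,q)\le\rho^{n/m}h_p(n/m)$, with equality for infinitely many $n$, where $m$ and $\rho$ are given by
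\[
\begin{array}{c|ccccccc}
q&\text{even}&3&5&7&11&9,27&\text{otherwise}\\ \hline
m&3&4&2&4&2&2&1\\
\rho&3(q^3-1)&640&96&155520&600&2(q^2-1)&q-1
\end{array}
\]
\item If $3\le n<p$ and $q\ge23$, then $F(n,q)=n!\,(q-1)^n$.
\end{enumerate}
\end{cora}

For $q\ne7$, the bound in (i) is $f(n,q)$. It can be far from the truth: for large $p$ we have $F(3,p)=6(p-1)^3$, whereas $f(3,p)$ grows like $p^5$. For $q=7$, part (i) corrects \cite[Theorem 1]{Tracey}. Indeed, $\GL_4(7)$ contains the $7'$-group $3\times\Sp_4(3)$ of order $155520$, while $f(4,7)=144^2\cdot720^{1/5}<78000$.

The reason that $p'$-groups are extremal in Theorem \ref{thm:lin} has little to do with linear groups. Call a simple group $S$ \emph{exceptional for $p$} if $(S,p)$ is $(J_1,2)$ or $(\ON,3)$.

\begin{thma}\label{thm:gen}
Let $G$ be a finite group, let $p$ be a prime, and let $H$ be a $p'$-subgroup of $G$ of largest order.
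\begin{enumerate}[\upshape(i)]
\item If no composition factor of $G$ is exceptional for $p$, then $G$ has at least $|G:H|$ elements of $p$-power order. Equality holds if and only if $G$ has a normal Sylow $p$-subgroup.
\item The inequality in {\upshape(i)} fails for $(J_1,2)$ and for $(\ON,3)$. If $p\le3$ and exactly $k$ composition factors of $G$ are exceptional for $p$, then $G$ has at least $\kappa_p^k|G:H|$ elements of $p$-power order, where $\kappa_2:=19/40$ and $\kappa_3:=343/405$.
\end{enumerate}
\end{thma}

In the situation of (i), the number of $p$-elements is therefore at least the dimension of the projective cover of the trivial module in characteristic $p$, since this cover is a summand of the permutation module on the cosets of $H$. That inequality is predicted by a conjecture of Robinson \cite{RobPsi}. We also obtain a Jordan type theorem in which the size of the field plays no part; compare \cite[Corollary 4]{Tracey}, where the bound is exponential in $e$.

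\begin{cora}\label{cor:Jordan}
Let $G$ be a finite subgroup of $\GL_n(\mathbb F)$, where $\mathbb F$ has characteristic $p\ge5$, and let $e$ be the $p'$-part of the exponent of $G$. Then $G$ has an abelian $p'$-subgroup $A$ such that $1/\nu(G)\le J(n)|A|\le J(n)e^n$.
\end{cora}

Our last theorem sharpens the bound $1/h_p(n)$ of \cite[Theorem 5]{Tracey} for permutation groups. With $a$ and $b$ as in \eqref{eq:F}, define $s_p(1):=1$ and
\[
s_p(n):=\max\bigl\{s_p(a)s_p(n-a),\ s_p(n/b)^bu_p(b)\bigr\}.
\]

\begin{thma}\label{thm:perm}
Let $G\le\Sym_n$, and let $p$ be a prime. Then $\nu(G)\ge1/s_p(n)$, with equality if and only if $G$ has a normal Sylow $p$-subgroup of index $s_p(n)$. For every $n$ and $p$, equality is attained by a $p'$-subgroup of $\Sym_n$.
\end{thma}

Upper bounds for the orders of linear and permutation $p'$-groups were obtained by Gambini Weigel and Weigel \cite{GW}, P\'alfy and Pyber \cite{PP} and Robinson \cite{RobJ}; the action of $\Sp_4(3)$ on $\mathbb F_7^4$ is a familiar example in that subject. From \cite{Tracey} we take the idea of counting $p$-elements coset by coset with a function which is multiplicative on composition factors, the use of base $p$ expansions in alternating groups, and the use of Shintani descent. What we add is that the count in each simple group can be matched by a $p'$-subgroup which survives in extensions. Our proofs depend on the classification of finite simple groups, and quote data from \cite{Atlas}.

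The paper is organized as follows. Section \ref{sec:count} reduces Theorem \ref{thm:gen} to a statement about simple groups, which is proved in Sections \ref{sec:alt}--\ref{sec:cross}. Theorems \ref{thm:gen} and \ref{thm:perm} follow in Section \ref{sec:perm}. Section \ref{sec:prim} treats two families of linear groups, and Section \ref{sec:lin} contains the proof of Theorem \ref{thm:lin}.

\medskip
\noindent\textbf{Notation}: The prime $p$ is fixed throughout. We write $n_p$ and $n_{p'}$ for the $p$-part and $p'$-part of $n$, and $X^\sigma$ for the fixed points of $\sigma$ on $X$. Simple groups are named as in \cite{KL}, and $\GL^+:=\GL$, $\GL^-:=\mathrm{GU}$.

\section{Counting $p$-elements and constructing $p'$-subgroups}\label{sec:count}
Following Wielandt, call $A\le S$ \emph{intravariant} if each $\Aut(S)$-conjugate of $A$ is an $S$-conjugate. For a simple group $S$, let $a(S)$ be the largest order of an intravariant $p'$-subgroup. Put $w(S):=a(S)$, except that $w(J_1):=120$ if $p=2$ and $w(\ON):=3240$ if $p=3$. For any finite group $G$, let $a(G)$ and $w(G)$ be the products of these numbers over the composition factors. Thus
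\begin{equation}\label{eq:w}
w(G)=w(N)w(G/N)\ \text{ for }N\unlhd G,\qquad 1\le w(G)\le|G|,
\end{equation}
and $w(G)=|G|_{p'}$ if $G$ is $p$-soluble. The next three sections prove the following.

\begin{prop}\label{prop:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $\alpha$ be a $p$-element of $\Aut(S)$. Then $\nu(S\alpha)\ge1/w(S)$, and the inequality is strict if $\alpha\in S$.
\end{prop}

When $p\nmid|S|$, the inequality $\nu(S\alpha)\ge1/|S|=1/w(S)$ is trivial.

\begin{lemma}\label{lem:count}
For every finite group $G$ we have $\nu(G)\ge1/w(G)$, with equality if and only if $G$ has a normal Sylow $p$-subgroup.
\end{lemma}
\begin{proof}
Let $N=S^t$ be a minimal normal subgroup, with $S$ simple, and let $x\in G$ be a $p$-element. We claim that $\nu(Nx)\ge1/w(N)$. This is clear if $N$ is abelian. Otherwise, an element of $Nx$ is a $p$-element exactly when its image $(y_1,\dots,y_t)\pi$ in $\Aut(S)\wr\Sym_t$ is one. This in turn holds exactly when, for each cycle $c$ of $\pi$, the product of the $y_i$ along $c$ is a $p$-element. For a uniformly random element of $Nx$, these products are independent and uniformly distributed on the cosets $S\alpha_c$, where $\alpha_c$ is the corresponding product for $x$. Hence $\nu(Nx)=\prod_c\nu(S\alpha_c)\ge w(S)^{-t}$, as claimed.

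Every $p$-element of $G/N$ has the form $Nx$, so $\nu(G)\ge\nu(G/N)/w(N)$. The trivial coset makes this strict if $N$ is nonabelian of order divisible by $p$. By induction $\nu(G)\ge1/w(G)$, strictly unless $G$ is $p$-soluble. For $p$-soluble $G$, equality says that $G$ has just $|G|_p$ elements of $p$-power order.
\end{proof}

\begin{lemma}\label{lem:sub}
Every finite group $G$ has a $p'$-subgroup of order at least $a(G)$.
\end{lemma}
\begin{proof}
Let $N=S^t$ be a minimal normal subgroup. It has an intravariant $p'$-subgroup $A$ of order $a(S)^t$, and by induction $G/N$ has a $p'$-subgroup $K/N$ of order at least $a(G/N)$. The Frattini argument gives $K=NN_K(A)$. Choose $L\le N_K(A)$ minimal subject to $K=NL$. Then $L\cap N\le\Frat(L)$. Every prime divisor of $|L|$ divides $|L/\Frat(L)|$, so $L$ is a $p'$-group. Hence $AL$ is a $p'$-group of order at least $|A||K/N|$.
\end{proof}

In proving Proposition \ref{prop:simple}, we may replace $S\alpha$ by an $\Aut(S)$-conjugate. Moreover, it is enough to find
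\begin{equation}\label{eq:goal}
\text{a $p$-element $x\in S\alpha$ with $|C_S(x)|\le w(S)$.}
\end{equation}
Indeed, the $S$-class of $x$ then gives the inequality, and if $\alpha\in S$ the identity is a further $p$-element.

\section{The case where $S$ is alternating or sporadic}\label{sec:alt}
We regard $\Alt_5$, $\Alt_6$ and $\Alt_8$ as $\Lg_2(4)$, $\Lg_2(9)$ and $\Lg_4(2)$.

\begin{lemma}
Proposition \ref{prop:simple} holds for $S=\Alt_n$ with $n=7$ or $n\ge9$.
\end{lemma}
\begin{proof}
Write $n=\sum a_ip^i$ in base $p$, and let $x_n\in\Sym_n$ have $a_i$ cycles of length $p^i$ for each $i$. Its centralizer in $\Sym_n$ has order $z(n):=\prod a_i!\,p^{ia_i}$.

Let $p$ be odd. Then $\alpha\in S$ and $\nu(S)>2/z(n)$. If $H\le\Sym_n$ contains an odd permutation, then $H\cap S$ is intravariant of order $|H|/2$. So it suffices to find such a $p'$-group $H$ with $|H|\ge z(n)$.

For $p\ge5$, put $H_n:=\Sym_n$ if $n<p$, and $H_n:=\Sym_{a_0}\times(\Sym_{p-1}\wr H_k)$ if $n=a_0+pk\ge p$. By induction,
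\[
z(n)\le a_0!\,p^kz(k)\le a_0!\,(p-1)!^k|H_k|=|H_n|.
\]
For $p=3$ and $n\ge9$, take $H:=\prod_iP_i\wr\Sym_{a_i}$, where $P_i$ is a Sylow $2$-subgroup of $\Sym_{3^i}$. As $|P_1|=2$ and $|P_i|\ge3^{i+1}$ for $i\ge2$, we get $|H|\ge3(2/3)^2z(n)$. For $p=3$ and $n=7$, we have $|C_S(x_7)|=9$, and a Sylow $5$-normalizer in $S$ has order $20$.

Now let $p=2$. Extend $x_{n-2}$ by two fixed points or by a transposition, so as to obtain $x\in S\alpha$. Then $C_{\Sym_n}(x)$ contains a transposition and has order at most $6z(n-2)$, so $|C_S(x)|\le3z(n-2)$. For $n=7$ this is $12$, and a Sylow $7$-normalizer has order $21$. For $n\ge9$ we use a Sylow $3$-subgroup. In the ranges $9\le n\le11$, $12\le n\le17$ and $18\le n\le33$, the number $3z(n-2)$ is at most $24$, $192$ and $3072$, while $|S|_3$ is at least $3^4$, $3^5$ and $3^8$. If $2^k\le n-2<2^{k+1}$ with $k\ge5$, then $3z(n-2)\le3\cdot2^{k(k+1)/2}\le3^{2^k/3}\le|S|_3$.
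\end{proof}

\begin{lemma}\label{lem:spor}
Proposition \ref{prop:simple} holds if $S$ is sporadic or $S={}^2F_4(2)'$.
\end{lemma}
\begin{proof}
We read \eqref{eq:goal} from the centralizer orders in \cite{Atlas}. Except in the cases below, $S\alpha$ contains a $p$-element $x$ with $|C_S(x)|\le|S|_r$ for some prime $r\ne p$ (one can take $r=2$ when $p$ is odd), and a Sylow $r$-subgroup is intravariant.
\[
\begin{array}{c|c|c|c|c}
S&p&|C_S(x)|&A&|A|\\ \hline
M_{11}&3&18&11{:}5&55\\
M_{23}&3&180&23{:}11&253\\
J_1&3&30&11{:}10&110\\
J_1&5,11,19&30,11,19&7{:}6&42\\
J_4&3&2661120&2^{3+12}.(5{:}4\times D_8)&5242880\\ \hline
J_1&2&120&19{:}3&57\\
\ON&3&3240&7^{1+2}{:}D_8&2744
\end{array}
\]
For $J_4$, the group $A$ lies in the maximal subgroup $2^{3+12}.(\Sym_5\times\Lg_3(2))$, and it is intravariant since $J_4$ has no outer automorphisms. In the other rows $A$ is characteristic in a Sylow normalizer. This settles the first five rows, and in the last two $|C_S(x)|=w(S)$ by definition.
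\end{proof}

\section{The case where $S$ has Lie type in characteristic $p$}\label{sec:def}
Each remaining simple group has the form $S=K/Z$, where $K=X^\sigma$ and $Z=Z(K)$, for a simple simply connected algebraic group $X$ in characteristic $r$ and a Steinberg endomorphism $\sigma$. We recall some facts from \cite[\S\S1.15, 2.2, 2.5]{GLS}.

Let $E$ be the group of abstract automorphisms of $X$ generated by the standard Frobenius map $\varphi$, the standard graph automorphisms, and the special isogeny $\psi$ with $\psi^2=\varphi$, where it exists. We take $\sigma\in E$. The \emph{level} is the homomorphism from $\mathrm{Inn}(X)E$ to $\mathbb R_{>0}$ which sends $\varphi$ to $r$ and whose kernel consists of the automorphisms of $X$ as an algebraic group. Elements of level greater than $1$ are Steinberg endomorphisms. Let $q$ be the level of $\sigma$. Then
\[
\Aut(S)=C_{\mathrm{Inn}(X)E}(\sigma)/\langle\sigma\rangle=\Inndiag(S)\rtimes C_E(\sigma)/\langle\sigma\rangle .
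\]

In this section $r=p$. For a connected reductive group $Y$ with a Steinberg endomorphism $\tau$, Steinberg \cite{St} proved that $|Y^\tau|_p^2$ is both the number of $p$-elements of $Y^\tau$ and the number of $\tau$-stable maximal tori of $Y$. Counting the tori $T_v$ by their type $v$ in the Weyl group $W_Y$ gives
\begin{equation}\label{eq:tori}
\nu(Y^\tau)=\frac1{|W_Y|}\sum_{v\in W_Y}\frac1{|T_v^\tau|}.
\end{equation}
We also need the extension of Steinberg's count due to Lawther, Liebeck and Seitz \cite{LLS} and to Digne and Michel \cite[Proposition 4.1]{DM}: if $\gamma$ is a standard graph automorphism of $X$ of order $p$ which commutes with a Steinberg endomorphism $\tau$, then
\begin{equation}\label{eq:DM}
\nu(X^\tau\gamma)=\nu(C_X(\gamma)^\tau).
\end{equation}
Here $C_X(\gamma)$ is connected and reductive, because $X$ is simply connected.

\begin{lemma}
Proposition \ref{prop:simple} holds if $r=p$.
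\end{lemma}
\begin{proof}
Choose a $\sigma$-stable maximal torus $T$ of $X$ with $|T^\sigma|$ as large as possible. We first check that the $p'$-group $T^\sigma/Z$ is intravariant. The $K$-classes of $\sigma$-stable maximal tori correspond to the $\sigma$-classes in the Weyl group $W$, and each is fixed by $\Inndiag(S)$ and by $\varphi$. This suffices if $S$ is twisted. If $S$ is untwisted and $-1\notin W$, then graph automorphisms induce inner automorphisms of $W$, so they too fix each class. If $S$ is untwisted and $-1\in W$, then the largest order is $(q+1)^{\dim T}$, and only the class of type $-1$ attains it. Thus $w(S)\ge|T^\sigma/Z|$.

As $\Inndiag(S)/S$ is a $p'$-group, we may assume that $\alpha$ is induced by an element of $C_E(\sigma)$, which we also call $\alpha$. Put $\Delta:=\langle\sigma,\alpha\rangle$. We use Shintani descent in the following form. For a pair $(\xi,\eta)$ generating $\Delta$, let
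\[
M(\xi,\eta):=\sum1/|C_X(x,y)|,
\]
the sum being over the $X$-classes of commuting pairs $(x,y)\in X\xi\times X\eta$ in $X\rtimes\Delta$ for which $\langle x,y\rangle\cap X$ is a $p$-group. This number is unchanged if $(\xi,\eta)$ is replaced by $(\eta,\xi)$, $(\xi^{-1},\eta)$ or $(\xi,\xi\eta)$, since the same moves can be applied to $(x,y)$.

Suppose that $\xi$ has level greater than $1$, and that $k:=|\Delta:\langle\xi\rangle|$ is a power of $p$. By the Lang--Steinberg theorem we may take $x=\xi$, and then $y\in X^\xi\eta$. If $\eta^k=\xi^j$, then $\langle x,y\rangle\cap X$ is generated by $y^k\xi^{-j}$. Hence $M(\xi,\eta)=\nu(X^\xi\eta)$, computed in $X^\xi\rtimes\Delta/\langle\xi\rangle$.

The Euclidean algorithm, applied to the logarithms of the levels, transforms $(\sigma,\alpha)$ into a pair $(\tau,\gamma)$ in which $\tau$ has level greater than $1$ and $\gamma$ has level $1$. As $\langle\gamma\rangle$ embeds in $\Delta/\langle\sigma\rangle$, the graph automorphism $\gamma$ has order $1$ or $p$. By \eqref{eq:DM} and \eqref{eq:tori},
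\[
\nu(K\alpha)=\nu(X^\tau\gamma)=\nu(C_X(\gamma)^\tau)\ge1/|T_1^\tau|
\]
for some $\tau$-stable maximal torus $T_1$ of $C_X(\gamma)$. Now $T_1$ is $\Delta$-stable, so it lies in a $\sigma$-stable maximal torus of $X$, and $\Delta$ centralizes $T_1^\tau$. Therefore $|T_1^\tau Z|\le|T^\sigma|$ and $T_1^\tau\cap Z\le C_Z(\alpha)$. Since $Z$ is a $p'$-group, each $p$-element of $S\alpha$ lifts to exactly $|Z:C_Z(\alpha)|$ elements of $p$-power order in $K\alpha$. We conclude that
\[
\nu(S\alpha)=|C_Z(\alpha)|\,\nu(K\alpha)\ge1/|T_1^\tau Z/Z|\ge1/|T^\sigma/Z|\ge1/w(S).
\]
Finally, $\nu(S)=|S|_p/|S|_{p'}$ is not the reciprocal of an integer, so the inequality is strict for $\alpha\in S$.
\end{proof}

\section{The case where $S$ has Lie type in another characteristic}\label{sec:cross}
We keep the notation of Section \ref{sec:def}, but now $r\ne p$. Let $X$ have rank $\ell$ and $N$ positive roots, so that $|S|_r=q^N$. A Borel subgroup $B$ of $S$ is a soluble Sylow normalizer, so its Hall $p'$-subgroups are intravariant in $S$. Hence
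\[
w(S)\ge|B|_{p'}\ge q^N.
\]
We shall verify \eqref{eq:goal}, using the inequality $|C_S(x)|\le|C_K(x)|$.

If $x$ is an algebraic automorphism of $X$ of $p$-power order, then $C:=C_X(x)$ is connected and reductive \cite[\S8]{St}. Put $D:=\dim C$ and $z:=\dim Z(C)$. If $x$ commutes with a Steinberg endomorphism $\tau$ of level $q_1$, then the order formulae give
\begin{equation}\label{eq:order}
|C^\tau|\le(q_1+1)^zq_1^{D-z}.
\end{equation}
In particular, when $x$ commutes with $\sigma$,
\begin{equation}\label{eq:test}
|C_S(x)|\le q^N\quad\text{if }D+z\le N,\text{ or if }q\ge3\text{ and }D+z/3\le N.
\end{equation}
Let $d$ be the order of the level of $\alpha$ modulo $\langle q\rangle$. It is a power of $p$ which depends only on $S\alpha$.

\begin{lemma}
If $d>1$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Let $x\in S\alpha$ be a $p$-element. The group generated by $\sigma$ and a representative of $x$ contains an element $\tau$ of level $q_1:=q^{1/d}$, and $C_K(x)\le X^\tau$. If $d\ge3$, then $|X^\tau|\le q^{(2N+\ell)/3}\le q^N$.

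Let $d=2$, so that $p=2$ and $r$ is odd. Let $P$ be an $\alpha$-invariant Sylow $2$-subgroup of $S$. If every element of $P\alpha$ were an involution, then $P$ would be abelian. Then $S$ would be a Ree group or $\Lg_2(q)$ with $q\equiv\pm3\pmod8$, and for these groups $d$ is odd. So we may choose $x$ with $x^2\ne1$, and we may take $\tau$ to induce $x$. Then $\theta:=\tau^2\sigma^{-1}$ is a nontrivial algebraic automorphism of $2$-power order, and $C_K(x)=C_X(\theta)^\tau$. If $C_X(\theta)$ has rank $\ell'$ and $N'$ positive roots, then \eqref{eq:order} and $q_1+1<q_1^2$ give $|C_K(x)|\le q^{N'+\ell'}$.

It remains to see that $N'+\ell'\le N$. If $\theta$ is inner, then the roots of $X$ outside $C_X(\theta)$ span a nonzero $W$-invariant space, so at least $\ell$ of them are positive. If $\theta$ is outer, then $C_X(\theta)$ has the same rank as the centralizer of the standard graph involution, and no more roots. For $X=A_{2k-1}$, $A_{2k}$, $D_\ell$, $E_6$, the latter has type $C_k$, $B_k$, $B_{\ell-1}$, $F_4$, and the inequality holds in each case.
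\end{proof}

From now on $d=1$, so the elements of $S\alpha$ are algebraic automorphisms of $X$.

\begin{lemma}\label{lem:A}
If $X$ has type $A$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Write $S=\Lg_n^\epsilon(q)$, and suppose first that $n=2$. If $\alpha\notin S$, then $p=2$. Take $x$ to generate the Sylow $2$-subgroup of a cyclic torus of $\mathrm{PGL}_2(q)$ whose order $q\pm1$ is divisible by $4$; then $|C_S(x)|=(q\pm1)/2$. If $\alpha\in S$, take $x$ of order $p$. Then either $|C_S(x)|\le q$, or $|C_S(x)|=q+1$ and $B$ is a $p'$-group of larger order.

Now let $n\ge3$. If $\alpha\notin\Inndiag(S)$, then $p=2$ and $S\alpha$ contains an involution $x=\mathrm{diag}(\lambda,1,\dots,1)\gamma$, where $\gamma$ is the inverse transpose map. Here $C=\SO_n$, so $D=N$ and $z=0$. We may therefore assume that $\alpha\in\mathrm{PGL}_n^\epsilon(q)$. Let $e\le n$ be the order of $\epsilon q$ modulo $p$.

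Suppose that $e\ge2$, so that $\alpha\in S$. If $e=n$, an element of order $p$ has $|C^\sigma|=(q^n-\epsilon^n)/(q-\epsilon)<q^N$. Otherwise write $n=ea+b$ with $1\le b\le e$, and let $x$ be a central element of order $p$ in a subgroup $\GL_a^\pm(q^e)$ of $\GL^\epsilon_{ea}(q)$. Then $D=ea^2+b^2-1$ and $|C^\sigma|=|\GL_a^\pm(q^e)||\SL_b^\epsilon(q)|<q^{D+1}$. Moreover
\[
2(N-D)=ea(a(e-2)-1)+b(2ea-b-1)+2.
\]
This is positive for $e\ge3$, and equals $2a$ or $6a-4$ for $e=2$. So $D+1\le N$.

Suppose that $e=1$, and let $\delta$ generate the Sylow $p$-subgroup of the group of $(q-\epsilon)$th roots of unity. For $k=\sum a_ip^i$ in base $p$, let $g_k\in\GL_k^\epsilon(q)$ be the direct sum of the companion matrices of the polynomials $t^{p^i}-\delta^j$, for $i\ge0$ and $1\le j\le a_i$. This monomial matrix is a $p$-element with distinct eigenvalues. (Similar $2$-elements are used in \cite{GLOST}.) For a suitable $\lambda\in\langle\delta\rangle$, the matrix $x:=\mathrm{diag}(g_{n-1},\lambda)$ represents an element of $S\alpha$, and $C$ has at most one positive root. Hence $|C^\sigma|\le(q+1)^{n-2}q(q^2-1)$, which is at most $q^N$ for $n\ge4$.

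If $n=3$, then $q\ge3$, and we can make $C$ a torus. For $p=2$ use the same $x$; for $p=3$ use the companion matrix of $t^3-\lambda$ for a suitable $\lambda\in\langle\delta\rangle$; and for $p\ge5$ use $\mathrm{diag}(1,\delta,\delta^{-1})$. Then $|C^\sigma|\le(q+1)^2<q^3$.
\end{proof}

\begin{lemma}
If $S$ is symplectic or orthogonal, or if $X=D_4$ and $\alpha$ induces a triality, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
In the triality case $p=3$, and $S\alpha$ contains an element of order $3$ with $C$ of type $A_2$ \cite[Table 4.7.3A]{GLS}. So \eqref{eq:test} applies. We now exclude this case.

Suppose that $p$ is odd, so that $\alpha\in S$. Let $f\le\ell$ be the order of $q^2$ modulo $p$, and choose $\eta=\pm1$ with $p\mid q^f-\eta$. Write $\ell=af+k$, with $1\le k\le f$ if $f<\ell$, and $k=0$ if $f=\ell$. Let $x$ be a central element of order $p$ in a subgroup $\GL_a^\eta(q^f)$ acting on a nondegenerate $2af$-space. (If $f=\ell$ and $X=D_\ell$, then the form has sign $\eta$, because $p$ divides $|S|$.) Up to isogeny, $C^\sigma$ is the product of this subgroup and a classical group of rank $k$. So $|C^\sigma|\le(1+1/q)^2q^D<q^{D+2}$, where $D=fa^2+k(2k\pm1)$ and
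\[
N-D=\begin{cases}a^2f(f-1)+k(2af-k-1)&\text{in types $B_\ell$ and $C_\ell$},\\
af(a(f-1)-1)+k(2af-k)&\text{in type $D_\ell$ $(\ell\ge4)$}.\end{cases}
\]
This is at least $2$ unless $\ell=2$ and $f=1$. In that case $q\ge3$ and $|C^\sigma|=(q-\eta)q(q^2-1)$. This is less than $q^4$ if $\eta=1$. If $\eta=-1$, then $B$ is a $p'$-group and $|C^\sigma|<2q^4\le|B|$.

Suppose now that $p=2$, so that $q$ is odd. In type $B_\ell$ with $\ell\ge2$, let $x$ act as a rotation of order $4$ on a nondegenerate plane, as $-1$ on a perpendicular nondegenerate space $U$ of even dimension $\ell-1$ or $\ell$, and trivially on the perpendicular complement of both. As $U$ may have either discriminant, we can arrange that $x\in S\alpha$. Here $C$ has type $\SO_2\times\SO_{\ell-1}\times\SO_\ell$, so $D+z\le(\ell-1)^2+3\le N$.

In types $C_\ell$ with $\ell\ge3$ and $D_\ell$ with $\ell\ge4$, take $\delta$ and $g_k$ from the proof of Lemma \ref{lem:A}, with $\epsilon=+$. After conjugating by a triality if necessary, $S\alpha$ is represented by a similarity of the natural module $V$ with multiplier $\mu\in\{1,\delta\}$. Let $y_k:=\mathrm{diag}(g_k,\mu g_k^{-\mathsf T})$ act on the sum of two dual totally singular $k$-spaces. The eigenvalues $\lambda_i$ of $g_k$ are distinct. So the positive roots vanishing on $y_k$ correspond to the pairs $\{i,j\}$ with $\lambda_i\lambda_j=\mu$, where $i=j$ is allowed only in the symplectic case. These pairs are disjoint, and at most two of them have $i=j$.

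In type $C_\ell$, take $x:=y_\ell$. Then $D\le2\ell+2$, so $D+z/3\le7\ell/3+2\le\ell^2$.

In type $D_\ell$, write $V=V_1\perp V_0$ with $V_1$ split and $\dim V_0=2$. Take $x:=\mathrm{diag}(y_{\ell-1},x_0)$, where $x_0$ is a similarity of $V_0$ with multiplier $\mu$. Since $\mathrm O(V)=\Omega(V)\mathrm O(V_0)$, we can choose $x_0$ so that $x\in S\alpha$. The $2'$-part of $x_0$ lies in $\Omega(V_0)$, so we may take $x_0$ to be a $2$-element. Every eigenvalue of $y_{\ell-1}$ has multiplicity at most $2$. Counting fixed points on $\mathfrak{so}(V_1)\oplus\mathfrak{so}(V_0)\oplus\mathrm{Hom}(V_0,V_1)$ now gives
\[
D\le(\ell-1)+2\lfloor(\ell-1)/2\rfloor+1+4 .
\]
Thus $D+\ell/3\le\ell(\ell-1)$ for all $\ell\ge4$, and \eqref{eq:test} applies.
\end{proof}

The following lemma completes the proof of Proposition \ref{prop:simple}.

\begin{lemma}
In all the remaining cases, \eqref{eq:goal} holds.
\end{lemma}
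\begin{proof}
We find $x$ with $D+z\le N$. If $S$ is a Suzuki or Ree group, then $\alpha\in S$, and we take any $x$ of order $p$. The root system of $C$ is proper and has a symmetry interchanging long and short roots. So it is empty for $X=B_2$; empty or $A_1\tilde A_1$ for $X=G_2$; and empty, $A_1\tilde A_1$, $B_2$ or $A_2\tilde A_2$ for $X=F_4$. In each case $D+z\le N$.

If $\alpha\notin\Inndiag(S)$, then $X=E_6$ and $p=2$, and $S\alpha$ contains an involution with $C$ of type $C_4$ \cite[Table 4.5.1]{GLS}. Here $D=N$ and $z=0$. So assume that $q$ is an integer and $\alpha\in\Inndiag(S)$.

Suppose that $p\nmid q^2-1$. Then $p\ge5$ and $\alpha\in S$. Take $x\in K$ of order $p$, so that $x\in Z(C)^\sigma$. If $z\le1$, then $(Z(C)^\circ)^\sigma$ has order $1$ or $q\pm1$, so $p$ divides $|Z(C):Z(C)^\circ|$. By Borel--de Siebenthal theory this forces $X=E_8$ and $C=A_4A_4$, so $D=48$. If $z\ge2$, then $C$ lies in a Levi subgroup of semisimple rank $\ell-2$. For $X=G_2,F_4,E_6,E_7,E_8$ this gives $D\le2,12,30,47,80$, and so $D+\ell\le N$. For $X=D_4$, either $(D,z)=(10,2)$ or $D\le8$, and again $D+z\le N$.

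Suppose that $p\mid q^2-1$. If $S$ is $G_2(q)$ or ${}^3D_4(q)$, take $x$ of order $p$ in a long root subgroup $\SL_2(q)$. Then $(D,z)$ is $(N,0)$ for $p=2$, and $(N-2,1)$ for odd $p$.

Otherwise $X$ is $F_4$ or $E_\ell$, and $N\ge6\ell$. Put $k:=p$ for odd $p$ and $k:=4$ for $p=2$, and choose $\eta=\pm1$ with $q\equiv\eta\pmod k$. Unless $S=E_6^{-\eta}(q)$, there is a maximal torus $T$ on which $\sigma$ acts by $t\mapsto t^{\eta q}$. The corresponding torus of $\Inndiag(S)$ covers $\Inndiag(S)/S$, so it contains a $p$-element $x_0\in S\alpha$. If $S=E_6^{-\eta}(q)$, then $\alpha\in S$; we take $x_0:=1$, and let $T$ be such a torus of a subgroup $F_4$, noting that roots of $E_6$ restrict to roots of $F_4$.

In both cases $A:=\{t\in T:t^k=1\}$ lies in $K$. Each root restricts to a primitive character of $T$, and so maps $A$ onto the $k$th roots of unity. Hence each root vanishes on at most $|A|/k$ elements of $Ax_0$. By averaging, at most $2N/3$ roots vanish on some $x\in Ax_0$, and then $D+z\le2\ell+2N/3\le N$.
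\end{proof}

\section{The proofs of Theorems \ref{thm:gen} and \ref{thm:perm}}\label{sec:perm}
\begin{proof}[Proof of Theorem \ref{thm:gen}]
In (i) we have $w(G)=a(G)\le|H|$ by Lemma \ref{lem:sub}. So Lemma \ref{lem:count} gives $\nu(G)\ge1/|H|$, with equality only if a Sylow $p$-subgroup is normal. The converse follows from the Schur--Zassenhaus theorem. The last two rows of the table in Lemma \ref{lem:spor} give $a(G)\ge\kappa_p^kw(G)$, and the bound in (ii) follows in the same way.

By \cite{Atlas}, the group $J_1$ has one class of nontrivial $2$-elements, and $\ON$ has one class of nontrivial $3$-elements. So $1/\nu(J_1)>119$ and $1/\nu(\ON)>3239$. On the other hand, the lists of maximal subgroups show that subgroups of odd order in $J_1$ have order at most $57$. In $\ON$, a $3'$-subgroup of $\Lg_3(7){:}2$ has order at most $2\cdot7^2\cdot32=3136$, and a $3'$-subgroup of any other maximal subgroup has order at most $1280$.
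\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Jordan}]
Take $H$ as in Theorem \ref{thm:gen}. Being a $p'$-group, $H$ embeds in $\GL_n(\mathbb C)$, so it has an abelian subgroup $A$ of index at most $J(n)$. As $A$ is diagonalizable, $|A|\le e^n$.
\end{proof}

For Theorem \ref{thm:perm} we need two results of Mar\'oti \cite[Theorem 1.1, Corollary 1.4]{Maroti} on a primitive group $G$ of degree $n$.
\begin{enumerate}[(a)]
\item If $n>24$, then either $|G|<n^{1+\lfloor\log_2n\rfloor}$, or $\Alt_m^t\le G\le\Sym_m\wr\Sym_t$ with $n=\binom mk^t$.
\item If $\Alt_n\not\le G$ and $|G|>2^{n-1}$, then $G$ is one of $24$ listed groups. Those of degree $7$ or $8$ have order divisible by $7$. Those of degree other than $7,8,9,13$ have order divisible by $5$, and in these four degrees the largest orders are $168$, $1344$, $1512$, $5616$. Those of degree $n=6i+j\ge9$, where $0\le j<6$, have order at most $720^ij!$.
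\end{enumerate}

\begin{prop}\label{prop:perm}
If $G\le\Sym_n$, then $w(G)\le s_p(n)$.
\end{prop}
\begin{proof}
The function $s_p$ is nondecreasing, and induction on $t$ gives $s_p(a)^ts_p(t)\le s_p(at)$. Take a counterexample with $n$ minimal, and then with $|G|$ minimal. By \eqref{eq:w}, a subgroup of $\Sym_a\times\Sym_{n-a}$ has $w\le s_p(a)s_p(n-a)$, and a subgroup of an imprimitive wreath product $\Sym_a\wr\Sym_t$ has $w\le s_p(a)^ts_p(t)$. So $G$ is primitive. If no composition factor of $G$ is exceptional for $p$, then Lemma \ref{lem:sub} provides a $p'$-subgroup $H$ with $w(H)=|H|\ge w(G)$. Hence $G$ is a $p'$-group, or has an exceptional composition factor.

Let $p\ge5$. Then $G$ is a $p'$-group and $n\ge p$, so $\Alt_n\not\le G$. Writing $n=4i+j$ with $0\le j<4$, we have $s_p(n)\ge24^ij!\ge2^{n-1}$. So $G$ occurs in (b), and the data there give $|G|\le s_p(n)$; note that $s_5(13)\ge24^3$.

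Let $p\le3$, and put $r:=5-p$. The structure of a Sylow $r$-subgroup of $\Sym_n$ shows that $s_p(n)\ge(n!)_r$. Suppose that $n\ge65$. Then $n^{1+\lfloor\log_2n\rfloor}\le(n!)_r$. Indeed, for $n<128$ this follows from $80^7<3^{30}$ and $127^7<2^{63}<3^{40}$, while for $n\ge128$ the two sides are separated by $2^{n/2}$. By (a), either $G\ge\Alt_n$ or $G$ has a faithful action of degree $mt<n$. Both are impossible.

So $n\le64$. Every composition factor of $G$ has a faithful action of degree at most $n$, which excludes $J_1$, $\ON$ and the Suzuki groups. The Suzuki groups are the only nonabelian simple $3'$-groups, so $G$ is a soluble $p'$-group. Thus $G\le\AGL_k(s)$, where $n=s^k$ for a prime $s\ne p$. If $k=1$, then $|G|\le(n(n-1))_{p'}$, which is at most $s_p(n)$ for $n\le7$ and at most $(n!)_r$ for $n\ge11$. If $k>1$, then $|\AGL_k(s)|_{p'}\le(n!)_r$ unless $p=3$ and $n\in\{8,16\}$. If $n=8$, then $|G|\le64$, as $3'$-subgroups of $\GL_3(2)$ have order at most $8$. If $n=16$, then $|G|\le35840/2<2^{15}$, as $\GL_4(2)$ has no subgroup of index $9$. In all cases $|G|\le s_p(n)$, a contradiction.
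\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
The bound and the case of equality follow from Lemma \ref{lem:count} and Proposition \ref{prop:perm}. Each $u_p(b)$ is the order of a $p'$-subgroup of $\Sym_b$: the seven special values come from the groups $3$, $5$, $7{:}3$, $5{:}4$, $\Lg_3(2)$, $\AGL_3(2)$ and $\mathrm{P\Gamma L}_2(8)$. Direct and wreath products now yield a $p'$-subgroup of $\Sym_n$ of order $s_p(n)$.
\end{proof}

\section{Results on primitive linear groups}\label{sec:prim}
For the rest of the paper $q$ is a power of $p$, and $Z$ is the group of scalars in $\GL_n(q)$. Write $F(n):=F(n,q)$ and $\Fb(n):=F(n)/(q-1)$. These functions are nondecreasing, and
\begin{equation}\label{eq:super}
F(a)^ts_p(t)\le F(at),\qquad d_{p'}F(k,q^d)\le F(kd,q).
\end{equation}
The first inequality follows by induction on $t$ from the recursion for $s_p(t)$. The second follows by induction on $k$ from \eqref{eq:F}, because the special values of $g$ occur only over prime fields. We record some lower bounds which follow from \eqref{eq:F} and \eqref{eq:super}:
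\begin{align}
&\Fb(n)\ge n_{p'}(q^n-1)/(q-1),\qquad\Fb(n)\ge(q-1)^{n-1}s_p(n);\label{eq:low1}\\
&\Fb(2n)\ge2F(n)\Fb(n)\ \text{ if $p\ge3$};\qquad\Fb(4)\ge25920\ \text{ if $p\ge7$}.\label{eq:low2}
\end{align}
For the last of these, use $g(4,7)$ if $q=7$, use $2g(2,11)^2$ if $q=11$, and use $24(q-1)^4$ if $q\ge13$.

In the next two lemmas, $Z\le G\le\GL_n(q)$, and $G$ is either a $p'$-group or has a composition factor which is exceptional for $p$.

\begin{lemma}\label{lem:extra}
Suppose that $G$ has an absolutely irreducible normal subgroup $N>Z$ such that $N/Z$ is an elementary abelian $r$-group. Then $|G/Z|\le\Fb(n)$.
\end{lemma}
\begin{proof}
Commutation defines a nondegenerate alternating form on $N/Z$. As usual, it follows that $r\mid q-1$, that $n=r^m$ with $|N/Z|=r^{2m}$, and that $G/N\le\Sp_{2m}(r)$. So $|G/Z|<r^{2m^2+3m}$. If $q=3$, then $N$ is extraspecial and $G/N\le\mathrm O^\pm_{2m}(2)$, so $|G/Z|<2^{2m^2+m+1}$. If $n\le9$, then $19\nmid|\Sp_{2m}(r)|$, so $G$ is a $p'$-group.

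Let $r$ be odd. By \eqref{eq:low1}, $\Fb(n)\ge nq^{n-1}>r^{m+n-1}$, which suffices unless $n\in\{3,9\}$. In these two cases $|G/Z|$ divides $216$ or $4199040$. If $p=2$, then $|G/Z|$ is at most $27\le3\cdot4^2$ or $32805\le9\cdot4^8$. Otherwise $p\ge5$ and $q\ge7$, so $\Fb(3)\ge216$ and $\Fb(9)\ge9\cdot7^8>4199040$.

Let $r=2$. If $m=1$, then $|G/Z|\le8\le\Fb(2)$ for $p=3$, and $|G/Z|\le24\le\Fb(2)$ for $p\ge5$. For $q\ge5$ we have $F(2)\ge96$ and $\Fb(2)\ge20$, so \eqref{eq:low2} gives $\Fb(4)\ge3840$ and $\Fb(8)>2^{27}$. For $q=3$ we have $\Fb(4)\ge320$, $\Fb(8)\ge409600$ and $\Fb(16)>2^{39}$.

If $m=2$, then $G/N\le\Sym_6$. So $|G/Z|$ is at most $320$, $2304$ or $11520$, according as $p=3$, $p=5$ or $p\ge7$, and this is at most $\Fb(4)$. If $m\ge3$ and $q\ge5$, then $\log_2\Fb(n)\ge27\cdot2^{m-3}\ge2m^2+3m$. If $m=3$ and $q=3$, then $|G/Z|\le64\,|\mathrm O_6^\pm(2)|_{3'}\le286720$. If $m\ge4$ and $q=3$, then $\log_2\Fb(n)\ge39\cdot2^{m-4}\ge2m^2+m+1$.
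\end{proof}

\begin{lemma}\label{lem:almost}
Suppose that $G$ has an absolutely irreducible quasisimple normal subgroup $L$. Then $w(G/Z)\le\Fb(n)$.
\end{lemma}
\begin{proof}
Put $S:=L/Z(L)$, so that $S\le G/Z\le\Aut(S)$. If $(S,p)=(J_1,2)$, then $w(G/Z)=120$ and $n\ge7$. If $(S,p)=(\ON,3)$, then $w(G/Z)\le6480$ and $n\ge31$. (See \cite[\S5.3]{KL} for the degrees.) In both cases \eqref{eq:low1} suffices.

So let $G$ be a $p'$-group. Then $p$ is odd and the representation lifts to characteristic $0$. Hence $n\ge R$, where $R$ is the least degree of a nontrivial complex projective representation of $S$. If $p=3$, then $S={}^2B_2(Q)$ with $Q\ge8$ and $R=(Q-1)\sqrt{Q/2}$, so $|\Aut(S)|<Q^6<3^{R-1}\le\Fb(n)$.

Let $p\ge5$. Then $\Fb(n)\ge8^{n-1}$ by \eqref{eq:low1}, since $s_p(n)\ge2^{n-1}$. Suppose that $S$ is not alternating. Comparing orders with the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL}, and using \cite{Atlas} for the small and sporadic groups, we find that $|\Aut(S)|\le8^{R-1}$ with the following exceptions.
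\[
\begin{array}{c|c|r||c|c|r}
S&R&|\Aut(S)|&S&R&|\Aut(S)|\\ \hline
\Lg_2(7)&3&336&\Ug_4(3)&6&26127360\\
\Ug_4(2)&4&51840&\Sp_6(2)&7&1451520\\
\Lg_3(4)&6&241920&\Omega_8^+(2)&8&1045094400\\
J_2&6&1209600&\mathrm{Suz}&12&896690995200
\end{array}
\]
The six groups with $R\ge6$ have order divisible by $35$. For these $p\ge11$, so $\Fb(n)\ge720\cdot10^{R-1}>|\Aut(S)|$. For $\Lg_2(7)$ we may assume that $n=3$. As $7\nmid|\GL_3(5)|$, we have $q\ge11$ and $\Fb(3)\ge600$. For $\Ug_4(2)$ we have $p\ge7$. If $n\ge5$, then $\Fb(n)\ge6^4\cdot5!$. If $n=4$, then $|G/Z|=25920\le\Fb(4)$, because the outer automorphism interchanges the two characters of degree $4$.

Finally let $S=\Alt_k$, so that $p>k$ and $p\ge7$. If $k\ge8$, then $R=k-1$ and $\Fb(n)\ge(q-1)^{k-2}(k-1)!\ge k!$. If $k\le7$ and $n\ge4$, then $|\Aut(S)|\le5040<\Fb(4)$. Three cases remain. If $(k,n)=(6,3)$, then $L=3.\Alt_6$, so $3\mid q-1$ and $5\mid q^2-1$; hence $q\ge19$ and $\Fb(3)\ge6\cdot18^2>1440$. If $(k,n)=(5,3)$, then $\Fb(3)\ge216$. If $(k,n)=(5,2)$, then $|G/Z|=60$ and $5\mid q^2-1$. So $q\in\{11,19\}$ or $q\ge29$, and in each case $g(2,q)\ge60(q-1)$.
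\end{proof}

\section{The proofs of Theorem \ref{thm:lin} and Corollary \ref{cor:closed}}\label{sec:lin}
\begin{proof}[Proof of Theorem \ref{thm:lin}]
We begin with the examples. A Hall $p'$-subgroup of $\mathrm{\Gamma L}_1(q^n)\cap\GL_n(q)$ has order $n_{p'}(q^n-1)$. The special values of $g$ are the orders of the following $p'$-groups:
\begin{itemize}
\item the preimages in $\GL_2(q)$ of $\Sym_4$ for $q=5,7$, and of $\Alt_5$ for $q=11,19$;
\item the group $2^{1+4}_-.(5{:}4)\le\GL_4(3)$;
\item the group $3\times\Sp_4(3)\le\GL_4(7)$, arising from a character of degree $4$ with values in $\mathbb Q(\sqrt{-3})$.
\end{itemize}
Direct and wreath products now yield a $p'$-subgroup of $\GL_n(q)$ of order $F(n,q)$.

By Lemma \ref{lem:count}, the rest of the theorem follows once we show that $w(G)\le F(n,q)$ for all $G\le\GL_n(q)=\GL(V)$. Take a counterexample with $n$ minimal, over all powers $q$ of $p$. Then $n\ge2$. By Lemma \ref{lem:sub}, we may assume that $G$ is a $p'$-group or has a composition factor which is exceptional for $p$. We may then replace $G$ by $GZ$.

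By \eqref{eq:w}, \eqref{eq:super} and the minimality of $n$, the group $G$ is not a quotient of a subgroup of any of the following:
\begin{enumerate}[(a)]
\item $\GL_a(q)\times\GL_b(q)$, with $a,b\ge1$ and $a+b\le n$;
\item $\GL_a(q)\wr\Sym_t$, with $t\ge2$ and $at\le n$;
\item $\GL_{n/d}(q^d).d$, with $d\ge2$.
\end{enumerate}
In particular, $G$ is irreducible and primitive. Let $N$ be a non-scalar normal subgroup of $G$. Then $V$ is homogeneous for $N$, and the centre of $\mathrm{End}_N(V)$ is a field normalized by $G$. By (c), this field is $\mathbb F_q$. So $G$ preserves a decomposition $V=V_1\otimes V_2$, where $V_1$ is an absolutely irreducible $N$-module. Since $a+b\le ab$ for $a,b\ge2$, case (a) forces $\dim V_2=1$. Thus $N$ is absolutely irreducible.

Now choose $N$ so that $N/Z$ is a minimal normal subgroup of $G/Z$. By Lemma \ref{lem:extra}, $N/Z$ is not abelian. So $N$ is a central product of $Z$ and $t$ quasisimple groups, which $G$ permutes transitively. Then $V$ is a tensor product of $t$ spaces of dimension $a\ge2$, and $G$ is a quotient of a subgroup of $\GL_a(q)\wr\Sym_t$. As $at\le a^t=n$, case (b) forces $t=1$. Lemma \ref{lem:almost} now gives $w(G)=(q-1)w(G/Z)\le F(n,q)$, a contradiction.
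\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
(i) Write $c:=c_p$ and $\lambda_k:=(c\,g(k,q))^{1/k}$. We claim that $\lambda_k$ is largest for $k=m$. If $p=2$, then $\lambda_3=c(q^3-1)^{1/3}$ exceeds both $\lambda_1$ and $1.65q$, while $\lambda_k<1.55q$ for $k\ne1,3$. Let $p$ be odd, and ignore the special values of $g$ for the moment. For $k\ge3$ we have $\lambda_k<(3c)^{1/3}q<(16c/9)^{1/2}q\le\lambda_2$. Also $\lambda_2>\lambda_1$ exactly when $2(q+1)>c(q-1)$, that is, when $q\in\{3,5,9,27\}$. The special values are accounted for by the inequalities
\[
640>16^2c_3,\quad 96>48,\quad 144>6^2c_7,\quad155520>144^2c_7,\quad600>10^2c_{11},\quad1080<18^2c_{19}.
\]
This proves the claim, and $\rho=g(m,q)$. Since $u_p(b)\le c^{b-1}$ for all $b$, induction in \eqref{eq:F} gives $F(n,q)\le\lambda_m^n/c=\rho^{n/m}h_p(n/m)$. We have $u_p(b)=c^{b-1}$ for $b=3$, $5$ or $p-1$, according as $p=2$, $p=3$ or $p\ge5$. So equality holds whenever $n/m$ is a power of this $b$.

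(ii) Put $\phi(n):=F(n,q)/(q-1)^n$. Then $\phi(n)\ge n!$ for $n<p$, while $\phi(1)=1$ and $\phi(2)<2.2$. Let $3\le n<p$, and assume inductively that $\phi(a)\le1.1\,a!$ for $a<n$. The term $b=n$ in \eqref{eq:F} contributes $n!$ to $\phi(n)$. The other terms contribute at most $n(23/22)^n$, $1.21\,a!\,(n-a)!$ and $(1.1\,(n/b)!)^b\,b!$, and none of these exceeds $n!$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CollinsC} M. J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory \textbf{10} (2007), 411--423.
\bibitem{Collinsp} M. J. Collins, \emph{Modular analogues of Jordan's theorem for finite linear groups}, J. Reine Angew. Math. \textbf{624} (2008), 143--171.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.
\bibitem{DM} F. Digne and J. Michel, \emph{Complements on disconnected reductive groups}, Pacific J. Math. \textbf{279} (2015), 203--228; arXiv:1502.06751.
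\bibitem{GW} A. Gambini Weigel and T. S. Weigel, \emph{On the orders of primitive linear $p'$-groups}, Bull. Austral. Math. Soc. \textbf{48} (1993), 495--521.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GLOST} R. M. Guralnick, M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, \emph{Surjective word maps and Burnside's $p^aq^b$ theorem}, Invent. Math. \textbf{213} (2018), 589--695.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.
\bibitem{LP} M. J. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.
\bibitem{LLS} R. Lawther, M. W. Liebeck and G. M. Seitz, \emph{Outer unipotent classes in automorphism groups of simple algebraic groups}, Proc. London Math. Soc. \textbf{109} (2014), 553--595.
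\bibitem{Maroti} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.
\bibitem{PP} P. P. P\'alfy and L. Pyber, \emph{Small groups of automorphisms}, Bull. London Math. Soc. \textbf{30} (1998), 386--390.
\bibitem{RobJ} G. R. Robinson, \emph{Bounding the order of complex linear groups and permutation groups with selected composition factors}, arXiv:2303.06011.
\bibitem{RobPsi} G. R. Robinson, \emph{A generalized character related to the $p$-local structure and representation theory of a finite group}, arXiv:2505.03976.
\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\bibitem{Tracey} G. Tracey, \emph{On the proportion of $p$-elements in a finite group, and a modular Jordan type theorem}, arXiv:2105.10998.
\end{thebibliography}
\end{document}
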